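\documentclass{svjour3}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\smartqed

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\Dep}{\operatorname{Dep}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The finiteness threshold width of lattice polytopes with a given number of lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The finiteness threshold width for a given number of lattice points}
\institute{}

\maketitle

\begin{abstract}
We show that the largest width $w^\infty(d,n)$ attained by infinitely many lattice $d$-polytopes with $n$ lattice points does not decrease when $d$ grows and $n$ stays fixed. This implies $w^\infty(d,n)\le w^\infty(d+1,n+1)$, which answers a question of Blanco, Haase, Hofmann and Santos. It also implies that, among all lattice polytopes with $n$ lattice points, the widest infinite families can be found among empty simplices.

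For this we prove that, with finitely many exceptions for each $d$ and $n$, lattice polytopes are of two types, which we call \emph{pliable} and \emph{slender}.

Pliable polytopes turn out to be exactly the ones with infinitely many lifts of bounded size to the next dimension. For slender polytopes we add a dimension first, and then recover the width by refining the lattice.
\keywords{Lattice polytopes \and lattice width \and finiteness threshold \and empty simplices \and hollow polytopes}
\subclass{52B20 \and 52C07 \and 11H06}
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we show how to pass from an infinite family of lattice polytopes to another one with one more dimension, the same width, and the same number of lattice points. (Families of empty simplices are the only exception: they obviously need one more point.)

A \emph{lattice $d$-polytope} is a $d$-dimensional polytope $P\subseteq\R^d$ with vertices in $\Z^d$. Its \emph{size} is $|P\cap\Z^d|$, and its \emph{width} is the smallest length of the interval $f(P)$, for $f$ a non-zero linear functional with integer coefficients. We say that $P$ is \emph{hollow} if its interior contains no lattice point, and \emph{empty} if all its lattice points are vertices. Polytopes are always counted modulo affine automorphisms of $\Z^d$, so ``infinitely many'' means infinitely many equivalence classes.

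From dimension three on there are infinitely many lattice polytopes of each size, but almost all of them are narrow. Blanco, Haase, Hofmann and Santos~\cite{BHHS} measure this with the following parameters:

\begin{definition}
For $n\ge d+1$, let $w^\infty(d,n)$ be the smallest integer $W\ge 0$ such that only finitely many lattice $d$-polytopes of size $n$ have width larger than $W$. The \emph{finiteness threshold width} in dimension $d$ is $w^\infty(d):=\max_n w^\infty(d,n)$.
\end{definition}

These numbers are finite~\cite[Theorem~1.1]{BHHS} and vanish for $d\le 2$. It is known that $w^\infty(3)=1$~\cite{fewpoints}, and that $w^\infty(4)=2$ and $w^\infty(5)\ge 4$~\cite{BHHS}. As for the dependence on the size, we have~\cite[Proposition~2.1]{BHHS}
\begin{equation}
\label{eq:monotone-n}
w^\infty(d,n)\le w^\infty(d,n+1)\qquad\text{for all } n\ge d+1.
\end{equation}

Less was known about the dependence on the dimension. Taking the product with a segment of length $W=w^\infty(d,n)$, as in~\cite[Proposition~2.2]{BHHS}, gives
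\[
w^\infty(d,n)\le w^\infty\big(d+1,(W+1)n\big).
\]
Question~1.11 in~\cite{BHHS} asks whether a single extra lattice point is enough; that is, whether
\begin{equation}
\label{eq:question}
w^\infty(d,n)\le w^\infty(d+1,n+1)
\end{equation}
always holds. As observed there, the case $n=d+1$ of empty simplices follows from a construction of Haase and Ziegler~\cite[Proposition~1]{HZ}. We prove that in all the other cases no extra lattice point is needed:

\begin{theorem}[see Corollary~\ref{coro:monotone}]
\label{thm:main-intro}
For every $d\ge1$ and $n\ge d+2$ we have
\[
w^\infty(d,n)\le w^\infty(d+1,n).
\]
Inequality~\eqref{eq:question} holds for every $d\ge 1$ and $n\ge d+1$.
\end{theorem}

Since the size does not grow, our construction can be iterated until we reach a simplex:

\begin{theorem}[see Corollary~\ref{coro:simplices}]
\label{thm:simplices-intro}
If there are infinitely many lattice polytopes of size $n$ and width $w$, of any dimensions, then there are infinitely many empty $(n-1)$-simplices of width $w$.
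\end{theorem}

The natural way to add a dimension to a polytope $P$ is to lift its vertices to very different heights, so that the new direction is wide. The difficulty is that this tends to create long vertical segments, full of lattice points, over the lattice points of $P$ that are not vertices. We single out two situations in which this can be avoided. We call a face of $P$ a \emph{carrier} if its relative interior contains a lattice point, and we say that $P$ is:
\begin{itemize}
\item \emph{Pliable}, if some function on its lattice points is affine on every carrier but is not affine on $P$.
\item \emph{Slender}, if it projects to a lattice polytope of smaller dimension in such a way that no fiber over a lattice point is full-dimensional.
\end{itemize}
Section~\ref{sec:types} contains precise definitions, examples, and the proof of the following dichotomy, on which everything else rests:

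\begin{theorem}[see Theorem~\ref{thm:dichotomy}]
For each $d$ and $n$, all but finitely many lattice $d$-polytopes of size $n$ are pliable or slender.
\end{theorem}

Pliable polytopes are studied in Section~\ref{sec:pliable}. They can be lifted to arbitrarily large heights without gaining lattice points. In fact, pliability characterizes the polytopes with infinitely many lifts of bounded size. For this property,~\cite[Sections~3 and~4]{BHHS} contain several sufficient conditions and several obstructions.

\begin{theorem}[see Theorem~\ref{thm:criterion}]
A lattice $d$-polytope is the projection of infinitely many lattice $(d+1)$-polytopes of bounded size if and only if it is pliable.
\end{theorem}

So, for the remaining polytopes we need something other than lifts. In Section~\ref{sec:slender} we add a dimension to a slender polytope in the cheapest way, which gives a polytope of width one that is still slender. We then keep this polytope fixed and refine the lattice, which restores the width and produces no new lattice points.

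Finally, in Section~\ref{sec:results} we derive Theorems~\ref{thm:main-intro} and~\ref{thm:simplices-intro}. We also show that every hollow $d$-polytope of size $n$ has width at most $w^\infty(d+2,n+2)$.

\begin{remark}
Question~1.12 in~\cite{BHHS} asks whether $w^\infty(d)=w^\infty(d,d+1)$; that is, whether empty simplices determine the threshold when the \emph{dimension} is fixed. Theorem~\ref{thm:simplices-intro} says that they do when the \emph{size} is fixed. We do not settle the question for fixed dimension.
\end{remark}

By a \emph{projection} we always mean an affine map $\pi:\R^d\to\R^k$ with $\pi(\Z^d)=\Z^k$. For a lattice $\Lambda\subseteq\R^d$, we denote by $\Lambda^*$ the group of linear functionals that take integer values on it. When the vertices of $P$ lie in $\Lambda$ we write $(P,\Lambda)$ for the lattice polytope obtained by identifying $\Lambda$ with $\Z^d$. Its size is $|P\cap\Lambda|$ and its width is computed with the functionals in $\Lambda^*$.

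\section{Polytopes of a given size: pliable vs.~slender}
\label{sec:types}

We need the following two classical finiteness results.

\begin{theorem}
\label{thm:classical}
Let $d\ge 1$ be fixed.
\begin{enumerate}
\item There are finitely many lattice $d$-polytopes with volume below any given bound \textup{(Lagarias and Ziegler~\cite[Theorem~2]{LZ})}.
\item There are finitely many non-hollow lattice $d$-polytopes of any given size \textup{(Hensley~\cite[Theorem~3.6]{Hensley}, combined with part~(1))}.
\end{enumerate}
\end{theorem}

\subsection{Two types of polytopes}

Let $P$ be a lattice $d$-polytope and let $A:=P\cap\Z^d$. Each point of $A$ lies in the relative interior of a unique face of $P$, its \emph{carrier}. In particular every vertex is a carrier, and $P$ itself is a carrier if and only if it is not hollow. Let
\[
\Dep(P):=\Big\{\lambda\in\R^A : \sum_{a\in A}\lambda_a=0,\ \sum_{a\in A}\lambda_a a=0\Big\}
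\]
be the space of affine dependences of $A$. For a face $F$, let $\Dep(F)\subseteq\Dep(P)$ consist of the dependences supported on $A\cap F$. A function $g\in\R^A$ agrees on $A\cap F$ with an affine function if and only if it is orthogonal to $\Dep(F)$. In this case we say that $g$ is \emph{affine on $F$}.

\begin{definition}[Pliable polytope]
\label{def:pliable}
We say that $P$ is \emph{pliable} if there is a $g\in\R^A$ that is affine on every carrier and is not affine on $P$. Equivalently, if the spaces $\Dep(F)$, with $F$ ranging over the carriers of $P$, do not span $\Dep(P)$.
\end{definition}

All these spaces are rational, so $g$ can be taken with integer values.

\begin{definition}[Slender polytope]
\label{def:slender}
Let $\pi:\R^d\to\R^k$ be a projection with $1\le k<d$, and let $Q:=\pi(P)$. We say that $P$ is \emph{slender over $Q$} if
\[
\dim\big(P\cap\pi^{-1}(q)\big)<d-k\qquad\text{for every } q\in Q\cap\Z^k.
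\]
We say that $P$ is \emph{slender} if this happens for some $\pi$.
\end{definition}

\begin{remark}
\label{rem:easy}
The following facts are immediate:
\begin{itemize}
\item Pliable polytopes are hollow.
\item An empty polytope that is not a simplex is pliable, since its only carriers are its vertices.
\item A simplex, empty or not, is never pliable. Indeed, a function that is affine on every carrier is determined by its values at the vertices, and in a simplex these values extend to an affine function.
\item If $P$ is slender over $Q$ then $Q$ is hollow, since fibers over interior points have dimension $d-k$.
\end{itemize}
\end{remark}

The next two examples show that both types are needed, already in dimension three.

\begin{example}
For $m\ge1$, the tetrahedron
\[
\conv\{(0,0,0),(0,2,0),(1,0,0),(1,2,2m)\}
\]
has size six and normalized volume $4m$. It is not pliable, because it is a simplex. It is slender over $[0,1]$ via the first coordinate, since the two fibers over lattice points are segments.
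\end{example}

\begin{example}
Let $S:=[0,1]^2$. For $U\in GL_2(\Z)$, the polytope
\[
\conv\big((\{0\}\times S)\cup(\{1\}\times U(S))\big)
\]
is empty and has eight vertices, so it is pliable. These polytopes have unbounded volume. None of them is slender, because slender $3$-polytopes are tetrahedra.

Indeed, let $P$ be a $3$-polytope, slender over $Q$. If $k=1$ then $Q$ is a unit segment and each of its ends has at most two vertices of $P$ above it. If $k=2$, the face of $P$ above an edge $E$ of $Q$ is a segment: otherwise all fibers over the relative interior of $E$ would be segments, so $E$ would be primitive and one of its ends would have a segment as fiber. Since $Q$ is hollow, the vertices of $P$ then biject to those of $Q$, and a hollow polygon has at most four.
\end{example}

\subsection{A dichotomy}

\begin{theorem}
\label{thm:dichotomy}
Let $d\ge1$ and $n\ge d+1$. All but finitely many lattice $d$-polytopes $P$ of size $n$ satisfy at least one of the following:
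\begin{enumerate}
\item $P$ is pliable.
\item $P$ is slender over a polytope $Q$ with $\width(Q)=\width(P)$.
\end{enumerate}
\end{theorem}

The proof first shows that a family of non-pliable polytopes can be regarded as a single polytope in a varying lattice. For empty simplices this is automatic. The rest of the proof passes to a limit subgroup of a torus, a method that goes back to Lawrence~\cite{Lawrence} and was applied to toric singularities by Borisov~\cite{Borisov}.

\begin{proof}
Suppose not, and let $P_1,P_2,\dots$ be pairwise non-equivalent lattice $d$-polytopes of size $n$ that satisfy neither (1) nor (2). Label the lattice points of each $P_i$ from $1$ to $n$, so that $\Dep(P_i)$ is a subspace of $\R^n$. We pass to subsequences several times, without changing the notation.

\begin{enumerate}
\item[(a)] \emph{We can assume that $\Dep(P_i)$ does not depend on $i$.}

Let $F$ be a carrier of $P_i$ of positive dimension. With respect to the lattice in its affine hull, $F$ is a non-hollow lattice polytope of dimension at most $d$ and size at most $n$. By Theorem~\ref{thm:classical}(2) there are finitely many possibilities for its equivalence class, and for each of them there are finitely many ways of assigning labels from $\{1,\dots,n\}$ to its lattice points. Hence $\Dep(F)$ belongs to a finite list of subspaces of $\R^n$, depending only on $d$ and $n$. Since $P_i$ is not pliable, $\Dep(P_i)$ is a sum of subspaces from this list. There are finitely many such sums, so one of them occurs for infinitely many $i$.

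\item[(b)] \emph{There are a polytope $P$, a set $A\subseteq P$ of $n$ points including its vertices, and pairwise distinct lattices $\Lambda_i$, such that $P\cap\Lambda_i=A$ and $P_i$ is equivalent to $(P,\Lambda_i)$.}

Let $P:=P_1$ and $A:=P\cap\Z^d$, translated so that $0\in A$. By (a), the lattice points of $P_i$ and those of $P$ have the same affine dependences, and both sets affinely span $\R^d$. Thus there is an affine isomorphism $t_i:\R^d\to\R^d$ sending the former to the latter. Let $\Lambda_i:=t_i(\Z^d)$, which is a lattice because it contains the origin. The $\Lambda_i$ are distinct because the $P_i$ are not equivalent.

\item[(c)] \emph{The dual lattices have a limit $M$, of rank $k<d$.}

Let $\Lambda_0$ be the lattice generated by $A$, so that $\Lambda_0\subseteq\Lambda_i$ and $\Lambda_i^*\subseteq\Lambda_0^*$ for all $i$. Since $\Lambda_0^*$ is countable, a diagonal argument lets us assume that each $f\in\Lambda_0^*$ lies either in all but finitely many of the $\Lambda_i^*$, or in only finitely many of them. Let $M$ be the set of functionals of the first kind. It is a subgroup of $\Lambda_0^*$, hence finitely generated, and we can assume $M\subseteq\Lambda_i^*$ for all $i$. Let $k$ be its rank. If $k=d$ there would be finitely many groups between $M$ and $\Lambda_0^*$, in contradiction with (b).

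\item[(d)] \emph{Let $f_1,\dots,f_k$ be a basis of $M$ and $\pi:=(f_1,\dots,f_k):\R^d\to\R^k$. We can assume that $\pi(\Lambda_i)=\Z^k$ for all $i\ge1$.}

Let $\overline M$ be the intersection of $\Lambda_0^*$ with the real span of $M$. The group $\overline M/M$ is finite. Choose a representative of each of its non-zero classes. These are not in $M$, so for large $i$ none of them is in $\Lambda_i^*$. Then $\Lambda_i^*\cap\overline M=M$, which means that $f_1,\dots,f_k$ extend to a basis of $\Lambda_i^*$. This gives $\pi(\Lambda_i)=\Z^k$.

\item[(e)] \emph{For no $q\in\Z^k$ does the fiber $P\cap\pi^{-1}(q)$ have dimension $d-k$.}

Let $G:=\pi^{-1}(\Z^k)$. This is a closed subgroup of $\R^d$ that contains every $\Lambda_i$, and the linear functionals that are integer on $G$ are exactly those in $M$. In the torus $\R^d/\Lambda_0$, let $\mu_i$ be the uniform probability measure on the finite group $\Lambda_i/\Lambda_0$, and let $\mu$ be the Haar probability measure on $G/\Lambda_0$.

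The characters of the torus are indexed by $\Lambda_0^*$. The Fourier coefficient of $\mu_i$ at $f\in\Lambda_0^*$ is $1$ if $f\in\Lambda_i^*$ and $0$ otherwise. That of $\mu$ is $1$ if $f\in M$ and $0$ otherwise. By (c) the former converge to the latter, so $\mu_i$ converges weakly to $\mu$. All these measures are supported in $G/\Lambda_0$, and $\mu$ is positive on its non-empty open subsets. Hence every such subset meets $\Lambda_i/\Lambda_0$ for large $i$. Since $\Lambda_0\subseteq\Lambda_i$, every non-empty open subset of $G$ meets $\Lambda_i$ for large $i$.

Now suppose that a fiber $P\cap\pi^{-1}(q)$ has dimension $d-k\ge1$. Its relative interior, with the points of $A$ removed, is a non-empty open subset of $G$. So it contains a point of some $\Lambda_i$, which contradicts $P\cap\Lambda_i=A$.
\end{enumerate}

Part (e) implies $k\ge1$, since for $k=0$ the only fiber is $P$. By (d) and (e), every $(P,\Lambda_i)$ is slender over $Q:=\pi(P)$.

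It remains to compare the widths. The width $w$ of $Q$ is the minimum length of $f(P)$ over $f\in M\setminus\{0\}$. Since $P$ is full-dimensional, there are finitely many $f\in\Lambda_0^*\setminus\{0\}$ for which $f(P)$ has length smaller than $w$. None of them is in $M$, so for large $i$ none of them is in $\Lambda_i^*$. For those $i$ the width of $(P,\Lambda_i)$ equals $w$. That is, $P_i$ satisfies (2), a contradiction.
\qed\end{proof}

\section{Lifting pliable polytopes}
\label{sec:pliable}

The Reeve tetrahedra are obtained by lifting one vertex of a unit square to larger and larger heights, and~\cite[Lemma~3.1]{BHHS} extends this to other polytopes with a suitable vertex. The same works with any function as in Definition~\ref{def:pliable}.

\begin{lemma}
\label{lemma:lift}
Let $P$ be a pliable lattice $d$-polytope. Then there are infinitely many lattice $(d+1)$-polytopes that project to $P$ and have the same size and width as $P$.
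\end{lemma}

\begin{proof}
Let $A:=P\cap\Z^d$, and let $g\in\Z^A$ be affine on every carrier but not on $P$. For each positive integer $N$ consider
\[
P(N):=\conv\{(a,Ng(a)) : a\in A\}\subseteq\R^{d+1}.
\]
Since $g$ is not affine, $P(N)$ is $(d+1)$-dimensional. Its volume is proportional to $N$, so these polytopes are pairwise non-equivalent.

Let $a\in A$, with carrier $F$. The face of $P(N)$ above $F$ is the convex hull of the lifted points of $A\cap F$. Since $g$ is affine on $F$, this face is the graph of an affine function. Hence the fiber over $a$ is the single point $(a,Ng(a))$, and $P(N)$ has size $|A|$.

For the width, choose $\lambda\in\Dep(P)$ with $\langle\lambda,g\rangle\neq0$, scaled so that its positive entries add up to one. Then $\sum_a\lambda_a(a,Ng(a))=(0,N\langle\lambda,g\rangle)$ is the difference of two points of $P(N)$. So, an integer functional with non-zero last coefficient maps $P(N)$ to an interval of length at least $N|\langle\lambda,g\rangle|$. The other integer functionals are those of $P$. Thus $\width(P(N))=\width(P)$ for all large $N$.
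\qed\end{proof}

The converse is not needed for Theorem~\ref{thm:main-intro}, but it shows that lifts cannot take us any further.

\begin{theorem}
\label{thm:criterion}
For a lattice $d$-polytope $P$ the following are equivalent:
\begin{enumerate}
\item $P$ is pliable.
\item There is an $n$ such that infinitely many lattice $(d+1)$-polytopes of size at most $n$ project to $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lemma:lift} shows that (1) implies (2). For the converse, suppose that $P$ is not pliable and let $A:=P\cap\Z^d$. Let $P'$ be a lattice $(d+1)$-polytope of size at most $n$ that projects to $P$. We can assume that the projection forgets the last coordinate. By Theorem~\ref{thm:classical}(1), it is enough to bound the volume of $P'$ in terms of $P$ and $n$.

The fiber of $P'$ over each $a\in A$ has length smaller than $n+1$, since it contains at most $n$ lattice points. Choose a point $(a,h(a))$ in it, not necessarily integer. This defines a function $h\in\R^A$.

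Let $F$ be the carrier of a point $q\in A$, and let $\lambda\in\Dep(F)$. Since $q$ is in the relative interior of $F$, it is a convex combination $\sum_{a\in A\cap F}\beta_a a$ with all $\beta_a>0$. Let $\varepsilon>0$ be such that $\beta_a\pm\varepsilon\lambda_a\ge0$ for all $a\in A\cap F$. The two points
\[
\sum_{a\in A\cap F}(\beta_a\pm\varepsilon\lambda_a)\,(a,h(a))
\]
lie in the fiber of $P'$ over $q$, so $2\varepsilon|\langle\lambda,h\rangle|<n+1$. Observe that $\varepsilon$ does not depend on $P'$.

Since $P$ is not pliable, $\Dep(P)$ has a basis made of such dependences $\lambda$. Hence the orthogonal projection of $h$ to $\Dep(P)$ is bounded in terms of $P$ and $n$. That is, there are a constant $C=C(P,n)$ and an affine function $\ell:\R^d\to\R$ with $|h(a)-\ell(a)|\le C$ for all $a\in A$. Every vertex of $P'$ lies in the fiber over a point of $A$, so
\[
P'\subseteq\{(x,y) : x\in P,\ |y-\ell(x)|\le C+n+1\}.
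\]
The volume of the right-hand side depends only on $P$ and $n$.
\qed\end{proof}

\section{Refining slender polytopes}
\label{sec:slender}

We treat slender polytopes in two steps. In Section~\ref{sec:refine} we show that each of them gives rise to an infinite family in its own dimension, whose width is that of the base $Q$. In Section~\ref{sec:add} we show that the dimension can be increased without changing $Q$.

\subsection{Recovering the width}
\label{sec:refine}

Infinite families of empty simplices obtained by refining the lattice along a subspace are well known; see, for example,~\cite{Borisov,IS}. Slenderness is the condition that makes this work for an arbitrary polytope.

\begin{lemma}
\label{lemma:refine}
Let $P$ be a lattice $d$-polytope, slender over $Q$. Then there are infinitely many lattice $d$-polytopes with the same size as $P$ and the same width as $Q$.
\end{lemma}

\begin{proof}
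Let $k:=\dim Q$ and $c:=d-k$. After a unimodular change of coordinates, the projection is $\R^k\times\R^c\to\R^k$. For $q\in Q\cap\Z^k$, the fiber $P_q:=\{y\in\R^c:(q,y)\in P\}$ is a rational polytope of dimension smaller than $c$. So, there are $u_q\in\Z^c\setminus\{0\}$ and $b_q\in\Z$ with
\[
P_q\subseteq\{y\in\R^c : \langle u_q,y\rangle=b_q\}.
\]

Let $t$ be an integer larger than all the $\|u_q\|_\infty$, let $s:=(1,t,\dots,t^{c-1})$, and let $p$ be a prime larger than $t^c$. We claim that
\begin{equation}
\label{eq:generic}
p\nmid\langle u,s\rangle\qquad\text{for all } u\in\Z^c \text{ with } 0<\|u\|_\infty<t.
\end{equation}
Indeed, let $u_j$ be the last non-zero entry of such a $u$. It contributes at least $t^{j-1}$ to $\langle u,s\rangle$ in absolute value, and the previous entries contribute at most $t^{j-1}-1$ in total. Hence $0<|\langle u,s\rangle|\le t^c-1<p$.

Consider the lattice
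\[
\Lambda:=\Z^k\times\Big(\Z^c+\Z\,\frac{s}{p}\Big),
\]
which contains $\Z^d$ with index $p$. Then:
\begin{itemize}
\item \emph{$(P,\Lambda)$ has the same size as $P$.} A point of $P\cap\Lambda$ has the form $(q,z+js/p)$ with $q\in Q\cap\Z^k$, $z\in\Z^c$ and $0\le j<p$. From $\langle u_q,z+js/p\rangle=b_q$ we get that $p$ divides $j\langle u_q,s\rangle$. By~\eqref{eq:generic} we have $j=0$, so the point is in $\Z^d$.

\item \emph{If $t$ is large, $(P,\Lambda)$ has the same width as $Q$.} The elements of $\Lambda^*$ are the pairs $(f,u)\in\Z^k\times\Z^c$ such that $p$ divides $\langle u,s\rangle$. Those with $u=0$ are the integer functionals of $Q$. The rest have $\|u\|_\infty\ge t$, by~\eqref{eq:generic}. If $P$ contains a Euclidean ball of radius $r>0$, they map $P$ to an interval of length at least $2rt$. So, it is enough to take $t\ge\width(Q)/(2r)$.
\end{itemize}
The normalized volume of $(P,\Lambda)$ is $p$ times that of $P$, so different primes give non-equivalent polytopes.
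\qed\end{proof}

\subsection{Adding a dimension}
\label{sec:add}

As in~\cite{enumeration}, for a vertex $v$ of $P$ we denote by $P^v$ the convex hull of the lattice points of $P$ other than $v$. Since $v$ is a vertex it does not lie in $P^v$, so $P^v$ has exactly one lattice point less than $P$.

\begin{lemma}
\label{lemma:add}
Let $P$ be a lattice $d$-polytope of size $n$, slender over $Q$. Then there is a lattice $(d+1)$-polytope of size $\max\{n,d+2\}$ that is slender over $Q$.
\end{lemma}

\begin{proof}
We first choose a vertex $v$ of $P$ and a lattice $d$-polytope $B$ with $\conv(B\cup\{v\})=P$:
\begin{itemize}
\item If $n=d+1$, let $v$ be any vertex and let $B:=P$.
\item If $n\ge d+2$, there is an affine dependence among the lattice points of $P$ with a vertex $v$ in its support. Indeed, if $P$ is not a simplex its vertices are affinely dependent. If $P$ is a simplex, it has a lattice point that is not a vertex, and this point is a convex combination of vertices. In both cases $v$ lies in the affine hull of the other lattice points, so $B:=P^v$ is $d$-dimensional.
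\end{itemize}
Let
\[
P':=\conv\big((B\times\{0\})\cup\{(v,1)\}\big)\subseteq\R^{d+1}.
\]
This is a $(d+1)$-dimensional pyramid of height one, so its lattice points are the apex and those in the base. There are $\max\{n,d+2\}$ of them.

Let $\pi:\R^d\to\R^k$ be the projection that makes $P$ slender over $Q$, and let $\pi'(x,y):=\pi(x)$ for $(x,y)\in\R^d\times\R$. Then $\pi'(P')=Q$. Since $P'\subseteq P\times[0,1]$, for every $q\in Q\cap\Z^k$ we have
\[
\dim\big(P'\cap\pi'^{-1}(q)\big)\le\dim\big(P\cap\pi^{-1}(q)\big)+1<(d+1)-k.
\]
That is, $P'$ is slender over $Q$.
\qed\end{proof}

\section{Results on the threshold width}
\label{sec:results}

\subsection{Monotonicity}

Putting the three previous sections together we get the following statement, which is slightly more precise than Theorem~\ref{thm:main-intro}.

\begin{theorem}
\label{thm:main}
Let $d\ge1$ and $n\ge d+1$. For all but finitely many lattice $d$-polytopes $P$ of size $n$, there are infinitely many lattice $(d+1)$-polytopes of size $\max\{n,d+2\}$ with the same width as $P$.
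\end{theorem}

\begin{proof}
We can assume that $P$ is in one of the two cases of Theorem~\ref{thm:dichotomy}.

If $P$ is pliable then $\Dep(P)\neq\{0\}$, so $n\ge d+2$. Lemma~\ref{lemma:lift} gives the result.

If $P$ is slender over a polytope $Q$ of the same width, Lemma~\ref{lemma:add} gives a lattice $(d+1)$-polytope of size $\max\{n,d+2\}$ that is slender over $Q$. We then apply Lemma~\ref{lemma:refine} to it.
\qed\end{proof}

\begin{corollary}
\label{coro:monotone}
For every $d\ge1$ and $n\ge d+1$,
\[
w^\infty(d,n)\le w^\infty\big(d+1,\max\{n,d+2\}\big)\le w^\infty(d+1,n+1).
\]
\end{corollary}

\begin{proof}
Let $W:=w^\infty(d,n)$, which we can assume to be positive. Among the lattice $d$-polytopes of size $n$, infinitely many have width larger than $W-1$ and finitely many have width larger than $W$. So, infinitely many have width exactly $W$, and Theorem~\ref{thm:main} applies to one of them. This gives the first inequality. The second one is an equality if $n=d+1$, and follows from~\eqref{eq:monotone-n} otherwise.
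\qed\end{proof}

\begin{corollary}
\label{coro:simplices}
If there are infinitely many lattice polytopes of size $n$ and width $w$, then there are infinitely many empty $(n-1)$-simplices of width $w$. In particular, for every $n\ge2$,
\[
\max_{1\le d\le n-1} w^\infty(d,n)=w^\infty(n-1,n).
\]
\end{corollary}

\begin{proof}
A polytope of size $n$ has dimension at most $n-1$, so infinitely many of the given polytopes have the same dimension $d$. As long as $d\le n-2$, Theorem~\ref{thm:main} produces infinitely many polytopes of size $n$ and width $w$ in dimension $d+1$. We end up in dimension $n-1$, where the polytopes of size $n$ are the empty simplices.
\qed\end{proof}

\subsection{Hollow polytopes}

It is proved in~\cite[Theorem~1.7(5)]{BHHS} that every hollow $d$-polytope has width at most $w^\infty(d+2)$. Lemma~\ref{lemma:refine} gives a version of this with control on the size.

\begin{proposition}
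\label{prop:hollow}
Let $Q$ be a hollow lattice $d$-polytope of size $n$, with $d\ge 1$. Then there are infinitely many lattice $(d+2)$-polytopes of size $n+2$ with the same width as $Q$. In particular, $\width(Q)\le w^\infty(d+2,n+2)$.
\end{proposition}

\begin{proof}
Let $F_0$ be an inclusion-maximal carrier of $Q$, and let $u$ be a lattice point in its relative interior. Since $Q$ is hollow we have $F_0\ne Q$, so there is a vertex $v$ of $Q$ outside $F_0$. No carrier contains both $u$ and $v$, because it would properly contain $F_0$. Let
\[
P:=\conv\big((Q\times\{(0,0)\})\cup\{(u,1,0),(v,0,1)\}\big)\subseteq\R^d\times\R^2.
\]
The last two coordinates map $P$ to a unimodular triangle. Hence the lattice points of $P$ are those of $Q\times\{(0,0)\}$ and the two new vertices, and $P$ has size $n+2$.

Let $q$ be a lattice point of $Q$, with carrier $F$. The fiber over $q$ lies in the face of $P$ above $F$. Since $F$ misses $u$ or $v$, one of the last two coordinates vanishes on that face, and the fiber has dimension at most one. So, $P$ is slender over $Q$ and Lemma~\ref{lemma:refine} applies.
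\qed\end{proof}

\subsection{The threshold in fixed dimension}

For $d\ge3$, Theorem~1.9 in~\cite{BHHS} says that $w^\infty(d)$ is the maximum width of a hollow $(d-1)$-polytope that is the projection of infinitely many lattice $d$-polytopes of bounded size. Theorem~\ref{thm:criterion} replaces this condition by a rank computation:

\begin{corollary}
For every $d\ge3$, $w^\infty(d)$ equals the maximum width of a pliable lattice $(d-1)$-polytope. If this maximum is attained by a pliable polytope of size $n$, then $w^\infty(d)=w^\infty(d,n)$.
\end{corollary}

\begin{proof}
The first sentence follows from the result just quoted, Theorem~\ref{thm:criterion}, and the fact that pliable polytopes are hollow. The second one follows from Lemma~\ref{lemma:lift}.
\qed\end{proof}

Our method reaches empty simplices by increasing the dimension, and never by decreasing the size. So it does not decide whether $w^\infty(d)=w^\infty(d,d+1)$, which is known for $d\le4$~\cite{BHHS}. We do not know the answer even to the first step in that direction:

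\begin{question}
Is $w^\infty(d,d+2)=w^\infty(d,d+1)$ for every $d$?
\end{question}

\end{document}
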